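# Thermodynamics of the Unmodified SU(N) Fermi-Hubbard Model down to the Superexchange Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the SU(N) Fermi-Hubbard model with its full hopping term, in any dimension and for every $N$. With about $k$ particles per site, the expansion about the atomic limit converges for $T\ge C\sqrt{k+1}\,t$. At the center of a Mott plateau it converges for $T\ge Ckt^2/U$. The constant $C$ depends only on the dimension, and the second threshold is optimal up to a constant factor. At unit density and $t^2/U\ll T\ll U$, the energy, kinetic energy and number of on-site pairs are given, up to exponentially small terms, by power series in $1/N$ that converge for all $N\ge2$. The terms beyond first order are smaller by a factor $t^2/(UT)$. This proves, with error bounds, the universality in $N$ that had been observed numerically.

## 1. Introduction

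Alexanian [1] makes the SU(N) Fermi-Hubbard model soluble by an ansatz that turns the hopping into a shift $\mu\to\mu+2t$. He computes thermodynamic observables for $N=2,3,4$, obtains a staircase in the density, and examines universality in $N$ at unit density. His partition function is that of the atomic limit. We ask when the staircase and the universality hold in the model that keeps the hopping.

Ibarra-García-Padilla *et al.* [2] found numerically that, at unit density and $T\gtrsim4t^2/U$, several observables are nearly linear in $1/N$. They explained this with a two-site approximation. Singh and Oitmaa [3] computed the strong-coupling series to fourth order for all $N$ at $T\ll U$, and traced the universality to its first two coefficients. Neither work bounds the omitted terms.

The closest rigorous work is that of Ueltschi [4]. For $N=2$ he proved analyticity when $t/T$ is small, and also inside the Mott plateau when $t^2/(UT)$ is small. His general theorem covers other $N$ at high temperature, but its threshold grows with the norm of the hopping term and with the local dimension $2^N$.

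We remove all dependence on $N$ and find the optimal dependence on the filling. We also continue the expansion to complex $1/N$. The polymer representation is that of [4]. The new step is to bound each polymer by a product of one-site $L^2$ norms, taken over both times and flavor loops. This uses Finner's inequality [5], whose Hilbert-Schmidt form was applied to classical tensor networks by Kennedy and Rychkov [6].

Sec. 2 fixes the notation and Sec. 3 contains the main estimate. The partition function is treated in Sec. 4, the density staircase in Sec. 5, and universality in Sec. 6. Sec. 7 proves optimality and Sec. 8 concludes.

## 2. Fermi-Hubbard model

On a box $\Lambda\subset\mathbb Z^d$ with free boundary, let

$$H=-t\sum_{\langle xy\rangle}\sum_{\sigma=1}^N\big(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}\big)+\frac U2\sum_x\hat n_x(\hat n_x-1),\qquad U\ge0,\quad N\ge2. \tag{1}$$

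Set $\beta=1/T$, $\varepsilon=\beta t$, $M=\beta U$, and

$$\mathscr Z=\operatorname{Tr}e^{-\beta(H-\mu\sum_x\hat n_x)},\qquad p=\lim_{\Lambda\uparrow\mathbb Z^d}|\Lambda|^{-1}\ln\mathscr Z .$$

The value of $p$ at $t=0$ is $p_{\rm at}$. Throughout, $C$ and $c$ are large and small positive constants that depend only on $d$. The same applies to the constants implied by $O(\cdot)$.

By particle-hole symmetry it suffices to treat $\mu\le U(N-1)/2$. Every such $\mu$ can be written as

$$\beta\mu=\ln\zeta+M(k-\tfrac12)+h,\qquad \frac{k}{N-k+1}\le\zeta\le\min\Big\{1,\frac{k+1}{N-k}\Big\},\qquad |h|\le\frac M2, \tag{2}$$

with an integer $0\le k\le N/2$, because the ranges for consecutive $k$ abut. Put $j=n-k$ and

$$b(n)=\binom Nn\zeta^n,\qquad v(n)=\tfrac12Mj^2-hj,\qquad Z_0=\sum_nb(n)e^{-v(n)}. \tag{3}$$

Then $p_{\rm at}=\frac12Mk^2+hk+\ln Z_0$. Both $b$ and $e^{-v}$ are unimodal with a maximum at $k$, so $k$ is a most probable occupation in the atomic limit. For $1\le k\le N/2$, the center of the $k$-th plateau is taken to be

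$$\mu_k=U(k-\tfrac12)+T\ln\frac{k}{N-k+1}. \tag{4}$$

Near $\mu_k$ we always choose $\zeta=k/(N-k+1)$ and $h=\beta(\mu-\mu_k)$.

## 3. Expansion in the hopping term

Expand $\mathscr Z$ by Duhamel's formula, with imaginary time $s\in[0,1]$. A term is a time-ordered list of hops, each with a factor $\varepsilon$. Collecting the fermion operators site by site produces a sign that depends only on this list.

A site contributes only if it has equal numbers of arrivals and departures, say $m$ of each. If its occupation is $n$ at time $0$, the list determines its occupation $n(s)$ at all times. Since the total particle number is conserved, the diagonal factors can be written as $\zeta^n\exp[-\int_0^1v(n(s))ds]$ per site, apart from the constant $e^{Mk^2/2+hk}$.

The one-site trace is found by inserting $z^{\hat n}$, applying Wick's theorem and extracting the coefficient of $z^n$. A contraction is *backward* if the departure precedes the arrival, and then gives $z/(1+z)$. Otherwise it is *forward* and gives $1/(1+z)$. The trace over $n$-particle states is therefore

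$$\sum_\pi\pm\,\delta_\pi\binom{N-m}{n-a(\pi)}. \tag{5}$$

Here $\pi$ pairs arrivals with departures, $\delta_\pi$ equates the paired flavors, and $a(\pi)\le n$ counts the backward pairs. The binomial coefficient is the polynomial one, so $m>N$ is allowed.

The pairings at all sites join the hops into $\ell$ loops, and the flavor sum gives $N^\ell$. Time increases along a forward pair, so every loop contains a backward pair. Hence $a:=\sum_xa(\pi_x)\ge\ell$.

Grouping the hops into connected components, we obtain

$$\mathscr Z=e^{p_{\rm at}|\Lambda|}\sum_{\{A_i\}\ \rm disjoint}\prod_iW(A_i), \tag{6}$$

where the $A_i$ are connected sets of at least two sites. With $\alpha=1/N$ and $w=N\zeta$,

$$W(A)=\sum_{\rm hops}\varepsilon^{\#}\!\int\! ds\sum_{(n_x),(\pi_x)}\pm\,w^a\alpha^{a-\ell}\prod_{x\in A}\frac{B_{m_x}\big(n_x-a(\pi_x)\big)}{Z_0}\,e^{-\int v(n_x(s))ds}, \tag{7}$$

$$B_m(r)=\zeta^r\binom{N-m}{r}=\frac{w^r}{r!}\prod_{i=0}^{r-1}\big[1-(m+i)\alpha\big]. \tag{8}$$

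The first sum in (7) runs over lists whose bonds connect all of $A$, and $\#$ is the number of hops. Note that $b=B_0$. Because $a\ge\ell$, no negative power of $\alpha$ occurs.

We use (7) in two settings.

* **(P)** $N$ is an integer, $k$ and $\zeta$ are as in (2), and $n_x\le N$. We put $Q=2(k+1)$, so that $Q\ge w$.
* **(C)** $k=1$, the numbers $\alpha$ and $w$ are complex with $|\alpha|\le\frac34$, $|w\alpha|\le\frac34$ and $c\le|w|\le C$, and $n_x$ is unrestricted. We put $Q=1$.

For $\alpha=1/N$ the terms with some $n_x>N$ cancel, since they sum to a trace over an empty sector. Thus (C) continues the physical weights. In both settings

$$|w^a\alpha^{a-\ell}|\le Q^\ell\prod_xC^{m_x}. \tag{9}$$

We write $Q^\ell$ as the number of ways to give each hop one of $Q$ colors so that paired hops have equal colors. For a site with $2m\ge2$ colored hops, define

$$F_m=C^m\sum_ng_m(n)\,e^{-\int\operatorname{Re}v(n(s))ds}\!\!\sum_{\pi:\,a(\pi)\le n}\!\!\delta_\pi,\qquad g_m(n)=\max_{(n-m)_+\le r\le n}\frac{|B_m(r)|}{|Z_0|}, \tag{10}$$

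where $\delta_\pi$ now equates colors. Its norm is given by

$$\|F_m\|^2=(2d|\varepsilon|)^{2m}\sum_{\rm words}\ \int_{0<s_1<\dots<s_{2m}<1}ds\sum_{\rm colors}F_m^2 . \tag{11}$$

A word is an ordering of $m$ arrivals and $m$ departures, so there are at most $4^m$ words.

**Lemma 1.** $|W(A)|\le\eta^{|A|}$, where $\eta^2=\sum_{m\ge1}\|F_m\|^2$.

*Proof.* To each bond attach one variable, the finite set of hops on it with their times, directions and colors. Give sets of $r$ hops the measure $|\varepsilon|^rd^rs/r!$, with counting measure on directions and colors. Let $F_x$ equal $F_m$ when $x$ has $m\ge1$ arrivals and $m$ departures, and zero otherwise.

By (7) and (9), $|W(A)|\le\int\prod_{x\in A}F_x$, integrated over the bonds within $A$. Finner's inequality [5] states that $\int\prod F_x\le\prod\|F_x\|_2$ on a product measure space whenever each variable enters exactly two of the functions. This is the case here. Including all $2d$ bonds at $x$ can only increase its norm, and gives $\eta$. ∎

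**Lemma 2.** Let $v_m(n)=\min_{|n'-n|\le m}\operatorname{Re}v(n')$. Then

$$\|F_m\|\le\big(CQ|\varepsilon|^2\big)^{m/2}\sum_ng_m(n)e^{-v_m(n)}. \tag{12}$$

If $\operatorname{Re}v\ge\Gamma j^2$ with $\Gamma>0$, then also

$$\|F_m\|\le\big(CQ|\varepsilon|^2/\Gamma\big)^{m/2}\sum_ng_m(n)e^{-v_m(n)/2}. \tag{13}$$

*Proof.* By the triangle inequality we may fix $n$. Fix also a word, and let $\mathcal P$ be its set of pairings with $a(\pi)\le n$. The color sum of $\delta_\pi\delta_{\pi'}$ equals $Q$ raised to the number of cycles of $\pi^{-1}\pi'$. Summing over all $\pi'$ gives $Q(Q+1)\cdots(Q+m-1)$, so

$$\sum_{\rm colors}\Big(\sum_{\pi\in\mathcal P}\delta_\pi\Big)^2\le|\mathcal P|\,(Q+m)^m. \tag{14}$$

To prove (12), use $|\mathcal P|\le m!$ and bound the time integral by $e^{-2v_m(n)}/(2m)!$. The result follows from $m!\,(Q+m)^m/(2m)!\le(2Q)^m$.

To prove (13) we need a second count of $\mathcal P$. There are at most $4^m$ ways to decide which events belong to backward pairs. Given that choice, with $a\le n$ backward pairs, choose partners for the departures in order of time. Let $n(s^-)$ be the occupation just before a departure.

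* A forward departure has at most $n(s^-)-n+a\le n(s^-)$ available partners.
* The $i$-th backward departure has at most $a-i+1\le n-i+1\le n(s^-)$ available partners.

Let $j_i$ be the value of $n(s)-k$ after the $i$-th event. The sequence $j_1,\dots,j_{2m}$ is cyclic, with steps $\pm1$. Since $k+j\le Q(1+|j|)$,

$$|\mathcal P|\le(4Q)^m\prod_{i=1}^{2m}(1+|j_i|).$$

Use this bound when $m>Q$, and $|\mathcal P|\le m!$ when $m\le Q$. In both cases the right side of (14) is at most

$$(8Qm)^m\prod_{i=1}^{2m}(1+|j_i|). \tag{15}$$

Next, $e^{-2\int\operatorname{Re}v}\le e^{-v_m(n)}e^{-\Gamma\int j^2}$. Let $\tau_i=s_{i+1}-s_i$, with $s_{2m+1}=1$. Insert the factor $e^{m(1-\sum\tau_i)}\ge1$ and integrate each $\tau_i$ over $(0,\infty)$. This gives

$$\prod_{i=1}^{2m}(1+|j_i|)\int ds\,e^{-\Gamma\int j^2}\le e^m\prod_{i=1}^{2m}\frac{1+|j_i|}{m+\Gamma j_i^2}\le\Big(\frac{2e}{m\Gamma}\Big)^m. \tag{16}$$

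For the last step, a factor with $j_i=0$ equals $1/m$. A factor with $j_i\ne0$ is at most $2/\Gamma$ and also at most $(m\Gamma)^{-1/2}$. Pair each zero with its cyclic successor, which is nonzero, and use the second bound on the unpaired factors.

The powers $m^m$ in (15) and (16) cancel, and (13) follows. ∎

We also need the Kotecký-Preiss theorem [7], in the following form. Suppose that the weights are translation invariant and $|W(A)|\le\eta^{|A|}$, with $\eta\le c$. Then the sum in (6) is nonzero, and its logarithm is at most $C\eta^2|\Lambda|$ in modulus. The logarithm per site tends to a limit $R$, which is analytic in any parameter on which the weights depend analytically while obeying this bound. In the physical case $R=p-p_{\rm at}$.

## 4. Grand canonical partition function

**Theorem 1.** Define $\lambda$ in either of the following ways:

(i) $\lambda=(k+1)|t|^2/T^2$, for arbitrary $U\ge0$ and $\mu$, with $k$ given by (2);

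(ii) $\lambda=k|t|^2/(T\Delta)$, when $1\le k\le N/2$ and $|\mu-\mu_k|\le U/2-\Delta$ with $\Delta>0$.

If $\lambda\le c$, then for every $N$ the function $p$ is analytic in $T,U,\mu,t$, and

$$|p-p_{\rm at}|\le C\lambda. \tag{17}$$

For complex $t$ with $\lambda\le c$, $\mathscr Z$ has no zeros and (17) holds in every finite box.

*Proof.* We use setting (P). For $0\le r\le N$,

$$\Big|\binom{N-m}r\Big|\le2^m\binom Nr .$$

This is clear for $m\le N$. For $m>N$ the left side is $\binom{m-N+r-1}{r}\le2^m$. Thus $|B_m(r)|\le2^mb(r)$.

(i) Let $n^*$ be the point of $[n-m,n+m]$ nearest to $k$. By unimodality,

$$g_m(n)e^{-v_m(n)}\le2^m\,b(n^*)e^{-v(n^*)}/Z_0 .$$

The map $n\mapsto n^*$ is at most $(2m+1)$-to-one. Hence the sum in (12) is at most $2^m(2m+1)$. This gives $\|F_m\|^2\le(C\lambda)^m$, and so $\eta^2\le C\lambda$.

(ii) Here $v\ge\Gamma j^2$ with $\Gamma=\beta\Delta$. If $\Gamma\le1$, part (i) applies. If $\Gamma>1$, we have $g_m\le2^m$, because $Z_0\ge b(k)$. Also $\sum_ne^{-v_m(n)/2}\le2m+C$. Then (13) gives $\eta^2\le C\lambda$.

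Finally, histories in which some $n_x(s)$ leaves $[0,N]$ vanish and may be omitted. For fixed $N$, a sufficiently small complex change of $M$ and $h$ then alters $|Z_0|$ and each $|e^{-\int v}|$ by at most a factor 2. The bounds persist, which proves analyticity. ∎

At unit filling the thresholds do not grow with $N$ at all. At half filling they are of order $\sqrt N\,t$ and $Nt^2/U$.

The steps found at $T>0$ in [1] are interpreted there as a continuous phase transition. They are in fact smooth crossovers, since $p_{\rm at}$ is the logarithm of a finite positive sum. Theorem 1 shows that the hopping creates no transition in the stated domain either.

## 5. Density $\rho$ and compressibility $\kappa_T$

Let $\rho=T\,\partial p/\partial\mu$ and $\kappa_T=\partial\rho/\partial\mu$. The flat parts of the staircase survive the hopping with exponential accuracy. This holds even for $T\ll t$, provided that $U$ is large enough.

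**Theorem 2.** Let $1\le k\le N/2$ and $Ckt^2/U\le T\le U/C$. If $|\mu-\mu_k|\le U/4-T$, then

$$|\rho-k|+T\kappa_T\le C\exp\Big(-\frac{U/4-|\mu-\mu_k|}{T}\Big). \tag{18}$$

*Proof.* Take complex $h$ with $|\operatorname{Re}h|\le M/4$. Then $\operatorname{Re}v\ge Mj^2/4$, and $|Z_0/b(k)-1|\le\frac12$ because $M$ is large. The proof of Theorem 1(ii) shows that

$$G(h)=\ln[Z_0/b(k)]+R$$

is analytic and bounded by 2 on this strip.

The integer $\sum_{x\in A}(n_x(s)-k)$ does not depend on $s$. Hence every $W(A)$, and therefore $G$, has period $2\pi i$ in $h$. It follows that $G=\sum_lG_le^{lh}$ with $|G_l|\le2e^{-|l|M/4}$. Now use $\rho-k=G'(h)$ and $T\kappa_T=G''(h)$. ∎

## 6. Total energy, on-site pairs, entropy at $\rho=1$

The free energy per site at unit density is $f_N=\sup_\mu(\mu-Tp)$. The kinetic energy, number of on-site pairs, total energy and entropy per site are

$$K=t\,\partial_tf_N,\qquad D=\partial_Uf_N,\qquad E=K+UD,\qquad S=\beta(E-f_N).$$

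The function $\beta f_N$ is concave in $(\varepsilon,M)$. If a derivative fails to exist, either one-sided derivative may be used below.

Set $k=1$, $q=e^{-M/2}$ and $\xi=we^h$. From (2) and (3),

$$\beta f_N+\ln N=-\inf_{\xi>0}P(\xi,1/N),\qquad P=\ln Y+R, \tag{19}$$

$$Y(\xi,\alpha)=\frac{Z_0}{w}=\sum_{n\ge0}\frac{\xi^{n-1}q^{(n-1)^2}}{n!}\prod_{i=0}^{n-1}(1-i\alpha). \tag{20}$$

For integer $N$, $P$ is convex in $\ln\xi$. The weights (7) depend on $w$ and $h$ only through $\xi$, again by particle conservation.

In setting (C), the binomial series gives

$$\sum_r|B_m(r)|\le(1-|w\alpha|)^{-m-1/|\alpha|}\le C^m .$$

Hence $\sum_ng_m(n)\le C^m$ whenever $|Y|\ge c$. Lemmas 1 and 2 then show that $R$ is analytic in $\alpha$, with

$$|R|\le C|\varepsilon|^2\ \text{ if }\operatorname{Re}v\ge0,\qquad |R|\le C|\varepsilon|^2/\Gamma\ \text{ if }\operatorname{Re}v\ge\Gamma j^2, \tag{21}$$

provided that the respective right side is small. For $|\alpha|\le1$ we also have

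$$|Y-1|\le|q/\xi|+\sum_{j\ge1}|q\xi|^j. \tag{22}$$

**Theorem 3.** Let $T\ge C|t|$ and $U\ge0$. There is a function $\phi(\alpha)$, independent of $N$, analytic and bounded by $C$ for $|\alpha|<\alpha_0$, such that

$$\beta f_N=-\ln N+\phi(1/N)\qquad\text{whenever }1/N<\alpha_0. \tag{23}$$

One can always take $\alpha_0=c$. If $T\le U/C$ one can take $\alpha_0=\frac34$, so that the $1/N$ series converges for every $N\ge2$.

*Proof.* First let $M\ge M_0$, a large constant, and $|\alpha|\le\frac34$. On the annulus $5q\le|\xi|\le1/(5q)$, choose $|w|=1$ and $h=\ln|\xi|$. Then $v\ge0$, and $|Y-1|\le\frac12$ by (22). So $|R|\le C\varepsilon^2$ there.

The Laurent coefficients of $R$ consequently obey $|R_l|\le C\varepsilon^2(5q)^{|l|}$. For $\frac12\le|\xi|\le4$ this gives

$$\xi\,\partial_\xi P=q\Big[\tfrac12(1-\alpha)\xi-\xi^{-1}+O(q+\varepsilon^2)\Big]. \tag{24}$$

The leading part has a simple zero at $\sqrt{2/(1-\alpha)}$, whose modulus lies between 1 and 3. By Rouché's theorem, (24) has a unique zero $\xi(\alpha)$ nearby. This zero is analytic in $\alpha$ and real for real $\alpha$. For $\alpha=1/N$ it is the minimizer in (19), by convexity. We set $\phi(\alpha)=-P(\xi(\alpha),\alpha)$.

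Now let $0\le M\le M_0$. The function $\ln Y(\xi,0)$ is strictly convex in $\ln\xi$ and diverges at both ends. Its minimum is nondegenerate, uniformly on this compact range of $M$. On a small complex disc about the minimizer, choose $w=\xi$ and $h=0$. By (21), $P=\ln Y(\xi,0)+O(|\alpha|+\varepsilon^2)$ on this disc, and Rouché's theorem applies as before. ∎

For $U>0$ the same construction works with $\varepsilon$ and $M$ in small complex neighborhoods. The series may therefore be differentiated term by term, which gives convergent series for $E$, $K$, $D$, $S-\ln N$ and the specific heat.

The next theorem goes down to the superexchange scale and explains why the first two terms suffice.

**Theorem 4.** Let $Ct^2/U\le T\le U/C$ and $\lambda=t^2/(UT)$. Let $X_N$ be one of

$$f_N+T\ln N,\qquad E,\qquad K,\qquad UD,\qquad T(S-\ln N),$$

and let $\gamma=1,\ 1,\ 2,\ -1,\ 0$, respectively. Then for every $N\ge2$,

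$$X_N=-\gamma\,\frac{2dt^2}{U}\Big(1-\frac1N\Big)+\sum_{l=0}^\infty\frac{x_l}{N^l}+O\big(Te^{-U/(9T)}\big), \tag{25}$$

where the $x_l$ are independent of $N$ and $|x_l|\le CT\lambda^2(4/3)^l$. In particular,

$$X_N=X^{(0)}+\frac{X^{(1)}}N+O\Big(\frac{t^2}{U}\,\frac{\lambda}{N^2}\Big)+O\big(Te^{-U/(9T)}\big), \tag{26}$$

with $X^{(0)}$ and $X^{(1)}$ independent of $N$.

*Proof.* Take $w=1$. Then $\xi=1$ corresponds to $\mu=\mu_1$, and Theorem 2 gives $\partial_hP=O(e^{-M/4})$ at $h=0$. By convexity,

$$P(e^h,1/N)\ge P(1,1/N)-CMe^{-M/4}\qquad\text{for }|h|\le M.$$

For $|h|\ge M$, the Peierls-Bogoliubov inequality gives $P\ge\ln Y\ge M/2-\ln4$, which exceeds $P(1,1/N)$. Hence

$$\beta f_N+\ln N=-R(1,1/N)+O(Me^{-M/4}), \tag{27}$$

where we have used $\ln Y(1,1/N)=O(q)$.

Since the lattice is bipartite, $R$ is even in $\varepsilon$. Write $R=R^{(2)}+R^{(4)}$, where $R^{(2)}$ is the term of order $\varepsilon^2$. By (21), (22) and Cauchy's estimate in $\varepsilon^2$, the function $R^{(4)}(1,\alpha)$ is analytic and $O(\lambda^2)$ for $|\alpha|\le\frac34$. This remains true at complex $\varepsilon',M'$ with $|\varepsilon'|\le2|\varepsilon|$ and $|M'-M|\le M/2$.

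Let $p_n=b(n)e^{-v(n)}/Z_0$. Second-order perturbation theory gives

$$R^{(2)}=d\varepsilon^2\sum_{n,n'}p_np_{n'}\,n\Big(1-\frac{n'}N\Big)\int_0^1e^{-sM(n'-n+1)}ds. \tag{28}$$

The summand is invariant under $(n,n')\to(n'+1,n-1)$, which reverses the sign of $n'-n+1$. We may therefore keep only the terms with $n'\ge n-1$, counting those with $n'\ge n$ twice. Apart from $n=n'=1$, these terms sum to $O(q)$. Thus $R^{(2)}=2d\lambda(1-1/N)+O(Mq)$, and

$$\beta f_N+\ln N=-2d\lambda\Big(1-\frac1N\Big)-R^{(4)}(1,1/N)+O(Me^{-M/4}). \tag{29}$$

Cauchy's estimate in $\alpha$ now proves (25) for the free energy.

For the other observables, note that $\beta K=\varepsilon\,\partial_\varepsilon(\beta f_N)$ and $\beta UD=M\partial_M(\beta f_N)$. By Cauchy's estimate, the first and second derivatives of $R^{(4)}$ with respect to $\ln|\varepsilon|$ and $\ln M$ are $O(\lambda^2)$. By concavity, each one-sided derivative of $\beta f_N$ lies between its forward and backward difference quotients. With relative step $e^{-M/8}$, these quotients show that (29) may be differentiated at the cost of an error $O(Me^{-M/8})=O(e^{-M/9})$. The values of $\gamma$ follow from $\lambda=\varepsilon^2/M$. ∎

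Equation (26) is the scaling law of [2]. For $E$, $K$ and $UD$ the term in $1/N$ is of order $t^2/(UN)$. Apart from the exponentially small term, the nonlinear remainder is smaller by a factor $O(\lambda/N)$. The law therefore applies already to $N=2,3,4$, and to the case $N=6$ omitted in [1].

The leading term of (25) agrees with [3]. For $d=2$, the next term of $p$ found there is $4\lambda^2(1-N^{-2})$, which has exactly the order of the remainder in (26). By contrast, the ansatz of [1] gives $K=-2t$ at every $U$ and $T$, whereas (25) gives $K\approx-4d\,t^2(1-1/N)/U$.

## 7. Optimality of the temperature range

At $\mu=\mu_k$, Theorem 1 excludes zeros of $\mathscr Z$ for $|t|\le c\sqrt{TU/k}$. This radius has the right order.

**Theorem 5.** Let $k\ge C$, $N\ge2k$, $U\ge CkT$ and $\mu=\mu_k$. On every box with even sides, $\mathscr Z$ has a complex zero with $|t|\le4\sqrt{TU/k}$.

*Proof.* Put $\lambda=k|\varepsilon|^2/M$. Suppose that there is no zero for $\lambda\le16$. Then

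$$g(t)=|\Lambda|^{-1}\ln[\mathscr Z(t)/\mathscr Z(0)]$$

is analytic on that disc. We bound it from above and from below.

*Upper bound.* Since $|\mathscr Z(t)|\le\mathscr Z(\operatorname{Re}t)$, it suffices to take $t$ real and nonzero. The operator $h_{xy}=\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.})$ commutes with $\hat n_x+\hat n_y$ and is bounded by it in modulus.

Let $\Pi$ project onto $j_x=j_y=0$, so that $\Pi h_{xy}\Pi=0$. On the complement of its range, $\hat n_x+\hat n_y\le3k(j_x^2+j_y^2)$. The Cauchy-Schwarz inequality gives, for any $\theta>0$,

$$\pm h_{xy}\le2k\theta+3k(1+\theta^{-1})(j_x^2+j_y^2).$$

Choose $\theta=48dk|\varepsilon|/M$, which is at most 1 because $M\ge Ck$. Then

$$\varepsilon\sum_{\langle xy\rangle}h_{xy}\le96d^2k\lambda|\Lambda|+\frac M4\sum_xj_x^2 .$$

It follows that $\operatorname{Re}g\le Ck$ for $\lambda\le16$. By the Borel-Carathéodory theorem, $|g|\le Ck$ for $\lambda\le14$.

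*Lower bound.* Take the positive $t$ with $\lambda=12$, and tile $\Lambda$ with pairs of neighboring sites. By the Peierls-Bogoliubov inequality, deleting the hopping between different pairs can only decrease $\mathscr Z$.

On one pair, choose $2k$ distinct flavors and take the states that are symmetric in the positions of these particles. The states with occupations $(k,k)$ and $(k+1,k-1)$ have diagonal energies $0$ and $M$, in the normalization (3). Their coupling is $-\varepsilon\sqrt{k(k+1)}$. The trial vector $(1,k\varepsilon/M)$ therefore has energy at most $-k^2\varepsilon^2/(2M)=-6k$.

Different choices of flavors give orthogonal states. Their number satisfies

$$\binom N{2k}=\binom Nk\binom{N-k}k\Big/\binom{2k}k\ \ge\ 16^{-k}\binom Nk^2 ,$$

since $\binom{N-k}{k}/\binom Nk$ increases with $N$ and is at least $4^{-k}$ at $N=2k$. Each pair thus contributes at least $16^{-k}e^{6k}b(k)^2\ge e^{3k}b(k)^2$. As $Z_0\le2b(k)$, we obtain $g\ge k$ at $\lambda=12$.

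*Conclusion.* Theorem 1 gives $|g|\le C$ for $\lambda\le c$. Apply Hadamard's three-circle theorem to the circles $\lambda=c$, $12$ and $14$. It yields $k\le Ck^{\vartheta}$, with $\vartheta<1$ depending only on $d$. This is false for large $k$. ∎

## 8. Conclusions

The atomic partition function used in [1] is the first term of a convergent expansion for the full SU(N) Fermi-Hubbard model. The expansion converges for $T\ge C\sqrt{k+1}\,t$ at any chemical potential, and for $T\ge Ckt^2/U$ at the center of a plateau. Both conditions are uniform in $N$, and the second cannot be improved by more than a constant factor. In this domain there is no phase transition, and for $T\ll U$ the plateaus are flat to exponential accuracy.

At unit density the dependence on $N$ is described by convergent series in $1/N$. For $t^2/U\ll T\ll U$ they cover every $N\ge2$, and the linear law holds with the error stated in (26).

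The constants have not been optimized, so the theorems do not certify particular values such as $U/t=8$ and $T/t=0.5$. They make no statement about temperatures below the superexchange scale.
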